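\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Ground states for the fractional plasma problem of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the plasma equation $(-\Delta)^su=a(u-\C)_+^p$ in $\R^N$ has exactly one ground state for every order $0<s<N/2$ and every subcritical exponent. This removes the restriction $s<1$ from a theorem of Chan, Gonz\'alez, Huang, Mainini and Volzone. For $s>1$ the ground state is nondegenerate, and its translates are the only decaying solutions. For the supercritical pure power, we show that the central value determines the ground state if $s\le2$, and that this fails for large $s$. We apply the results to steady states of Keller--Segel models with kernels less singular than the Newtonian one.
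\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{main}
(-\Delta)^su=a(u-\C)_+^p\quad\text{in }\R^N,
\end{equation}
with
\[
0<s<\frac N2,\qquad p>0,\qquad \C\ge0,\qquad a>0 .
\]
These are all the orders for which $(-\Delta)^s$ is inverted by the Riesz potential
\[
If:=c_{N,s}\,|\cdot|^{2s-N}*f,\qquad c_{N,s}=\frac{\Gamma(\frac N2-s)}{\pi^{N/2}4^s\Gamma(s)} .
\]
A \emph{solution} of \eqref{main} will be a bounded function $u\not\equiv0$ which tends to zero at infinity and satisfies $u=aI[(u-\C)_+^p]$. In particular, solutions are positive. A radially nonincreasing solution is called a \emph{ground state}. We write $p_S:=(N+2s)/(N-2s)$.

For $s<1$, Chan, Gonz\'alez, Huang, Mainini and Volzone \cite[Theorem 1.1]{CGHMV} proved that there is exactly one ground state when $\C>0$ and $1\le p<p_S$. They obtained the case $0<p<1$ from \cite{CCH,CHMV,DYY}. Their distributional notion of ground state agrees with the one above, see \cite[Section 2]{CGHMV}. Our first theorem covers every order.

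\begin{theorem}\label{th:sub}
Let $0<s<N/2$, $0<p<p_S$ and $\C>0$. Then \eqref{main} has exactly one ground state $u$. If $s>1$, then in addition:
\begin{enumerate}
\item[(i)] every solution of \eqref{main} is a translate of $u$;
\item[(ii)] $u$ is nondegenerate: with $V:=ap\,(u-\C)^{p-1}\one_{\{u>\C\}}$, the solutions $\phi\in L^\infty(\R^N)$ of $\phi=I[V\phi]$ are exactly the linear combinations of $\partial_1u,\dots,\partial_Nu$.
\end{enumerate}
\end{theorem}

The range of $p$ is optimal, since for $p\ge p_S$ ground states exist only if $\C=0$ (see \cite{CGHMV} and Proposition \ref{prop:poh}). In that regime, \cite[Theorem 1.2]{CGHMV} states that for $s<1$ there is exactly one ground state with a given central value. We extend this up to $s=2$.

\begin{theorem}\label{th:super}
Let $0<s<N/2$, $p\ge p_S$, $\C=0$ and $b>0$. Then \eqref{main} has a ground state with $u(0)=b$. If $s\le2$, it is unique.
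\end{theorem}

In contrast with Theorem \ref{th:sub}, some restriction on the order is necessary here. Note that for $p>1$ the condition $p>p_S$ reads $\frac N{2s}>\frac{p+1}{p-1}$.

\begin{theorem}\label{th:non}
Let $p>1$, $\nu>\frac{p+1}{p-1}$ and $\C=0$. There is $s_0=s_0(p,\nu)$ such that, if $s\ge s_0$ and $N\ge2\nu s$, then for each $b>0$ equation \eqref{main} has uncountably many ground states with $u(0)=b$.
\end{theorem}

Theorem \ref{th:non} includes polyharmonic equations of large order. We do not determine the order at which uniqueness first fails.

\subsection*{The plasma problem}
For $s=1$, Theorems \ref{th:sub} and \ref{th:super} are classical consequences of ODE theory and scaling; see \cite{FW} for the plasma equation. For $s=2$, supercritical radial solutions were studied by shooting in \cite{GG}. For $s<1$, the proofs in \cite{CGHMV} use the extension problem and the monotonicity formula of Cabr\'e and Sire \cite{CS} and of Frank, Lenzmann and Silvestre \cite{FLS}. Nondegeneracy for $s<1$ in the plane is proved in \cite{ADDMW}. For noninteger $s>1$ and $1<p<N/(N-2s)$, Du, Feng, Hu and Li \cite{DFHL} derived the integral equation from the differential one and proved radial symmetry. To our knowledge, uniqueness was open for noninteger $s>1$ and $1<p<p_S$. In view of these results, we only have to treat $s>1$.

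The proof of Theorem \ref{th:sub} uses no extension. We rescale one ground state by a large factor, so that it crosses a second one exactly once. We then show that this crossing pattern persists as the factor decreases to $1$. Since the two ground states can be exchanged, they coincide.

Kernels that preserve a single sign change are the subject of the theory of total positivity \cite{Karlin}, and two recent papers are close to ours in method. In his work on uniqueness of extremizers for the critical Hardy--Littlewood--Sobolev inequality, Lu \cite{Lu} also compares two solutions at a large relative scale, where their difference changes sign once. Xia, Zhang and Zhang \cite{XZZ} use the Euler integral \eqref{kernel} for the radial Riesz kernel to obtain a monotonicity property in the Choquard problem. The particular feature of \eqref{main} is that scaling changes $\C$, so the difference of two solutions is a Riesz potential \emph{minus a constant}. Lemma \ref{lem:sign} controls the crossings of all nonnegative levels at once, and it gives nondegeneracy as well as uniqueness.

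For Theorem \ref{th:super} we keep the scheme of \cite{CGHMV,FLS}, but we replace the Hamiltonian by the positivity of a Mellin symbol. An extension-free form of that scheme for the half-Laplacian on the line appears in \cite{AL}. Theorem \ref{th:non} comes from decaying oscillatory modes of the linearization at the singular solution. It was suggested by Kozlov's solutions of high order Emden--Fowler ODEs that are not asymptotic to powers \cite{Kozlov}.

\subsection*{Steady states of aggregation-diffusion equations}
With $k=2s-N$ and $m=1+1/p$, equation \eqref{main} describes the steady states of
\begin{equation}\label{KS}
\partial_t\rho=\Delta\rho^m+\chi\,\nabla\cdot(\rho\,\nabla W_k*\rho),\qquad W_k(x)=\frac{|x|^k}k,\quad W_0(x)=\log|x| ,
\end{equation}
where $\chi>0$. Delgadino, Yan and Yao \cite{DYY} proved uniqueness at fixed mass for $m\ge2$ and general attractive kernels. They also showed that it can fail for $1<m<2$. For $m<2$, the results of \cite{CCH} and \cite{CGHMV} on homogeneous kernels require $k\le2-N$, while displacement convexity \cite{McCann} requires $k\ge1$. Kim and Yao \cite{KY} treat the Newtonian kernel and its regularizations for $m>2-2/N$. Theorem \ref{th:steady} settles the uniqueness of compactly supported radial steady states in the gap $2-N<k<1$, for all $m>1$. This includes the fair-competition and aggregation-dominated regimes.

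\subsection*{Organization of the paper}
Section \ref{sec:prel} contains the sign lemma, together with existence and symmetry of solutions. Theorem \ref{th:sub} is proved in Section \ref{sec:sub}, and Theorems \ref{th:super} and \ref{th:non} in Section \ref{sec:super}. Section \ref{sec:steady} deals with \eqref{KS} and the associated sharp inequality.

\section{Preliminaries: radial potentials, existence and symmetry}\label{sec:prel}

In Sections \ref{sec:prel}--\ref{sec:super} we assume $1<s<N/2$ and set $\gamma:=N-2s$. If $u$ solves \eqref{main}, then $\mu u(\delta x)$ solves it with $(a,\C)$ replaced by $(a\mu^{1-p}\delta^{2s},\mu\C)$. We therefore take $a=1$. Radial functions are written as functions of $r=|x|$. The letters $c,C$ denote positive constants, and $t_+^q:=0$ for $t\le0$ and any $q\in\R$.

\subsection{Riesz potentials of radial functions}
We call $\sigma$ \emph{admissible} if it is radial, integrable, compactly supported and bounded near the origin.

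\begin{lemma}\label{lem:fact}
Let $\sigma$ be radial with $I|\sigma|(0)<\infty$. Put $g=I\sigma$ and
\[
h(y)=\int_{\R^N}(1-|x|^2y)_+^{s-1}\sigma(x)\,dx,\qquad y>0 .
\]
Then, with $c_0=c_{N,s}/B(\gamma/2,s)$,
\begin{align}
g(r)&=c_0\int_0^\infty(1-r^2y)_+^{s-1}\,h(y)\,y^{\gamma/2-1}\,dy,\label{g}\\
-g'(r)&=2(s-1)c_0\,r\int_0^\infty(1-r^2y)_+^{s-2}\,h(y)\,y^{\gamma/2}\,dy\quad\text{for a.e. }r>0.\label{dg}
\end{align}
In particular, $g$ is nonincreasing if $\sigma\ge0$. If $\sigma$ is admissible, then $g\in C^1(\R^N)$, both $g$ and $g'$ vanish at infinity, and \eqref{dg} holds for all $r>0$.
\end{lemma}

\begin{proof}
For $|x|=r<t$, the mean of $|x-x'|^{-\gamma}$ over the sphere $|x'|=t$ equals
\[
t^{-\gamma}\,{}_2F_1\big(\tfrac\gamma2,1-s;\tfrac N2;r^2/t^2\big),
\]
see for instance \cite[Section 2]{CCH}. Since $\frac N2-\frac\gamma2=s$, Euler's integral turns this into
\begin{equation}\label{kernel}
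\frac1{B(\gamma/2,s)}\int_0^\infty(1-r^2y)_+^{s-1}(1-t^2y)_+^{s-1}y^{\gamma/2-1}\,dy .
\end{equation}
Both the mean and \eqref{kernel} are symmetric in $(r,t)$, so Fubini's theorem gives \eqref{g}. It also shows that the integral of the right side of \eqref{dg} over $(r,\infty)$ is $g(r)$, which proves \eqref{dg}.

If $\sigma$ is admissible, then $h$ is bounded and continuous, and $h(y)y^{\gamma/2}=O(y^{-s})$ as $y\to\infty$. Hence $g$ is continuous and vanishes at infinity. The substitution $y=z/r^2$ shows that the right side of \eqref{dg} is continuous for $r>0$ and is $O(r^{-\gamma-1})$. Splitting the integral at $y=r^{-2}/2$ shows that it is $O(r)$ as $r\to0$.
\end{proof}

\begin{definition}
A radial function $f$ is \emph{of type $(+,-)$} if there is $r_0\in[0,\infty]$ such that $f\ge0$ for $r<r_0$ and $f\le0$ for $r>r_0$.
\end{definition}

Equivalently, there are no $r<t$ with $f(r)<0<f(t)$. This property is preserved by pointwise limits and by multiplication with nonnegative radial functions.

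\begin{lemma}\label{lem:sign}
Let $\sigma$ be admissible, of type $(+,-)$ and not a.e.\ zero. Then $g=I\sigma$ satisfies
\begin{equation}\label{key}
r>0,\quad g(r)\ge0\quad\Longrightarrow\quad g'(r)<0 .
\end{equation}
Consequently, if $\ell\ge0$ and $g(r_1)\le\ell$ for some $r_1\ge0$, then $g<\ell$ on $(r_1,\infty)$.
\end{lemma}

\begin{proof}
If $\sigma\le0$ a.e., then $g<0$ and there is nothing to prove. If $\sigma\ge0$ a.e., then $h\ge0$ and $h>0$ near $0$, so $g'<0$ by \eqref{dg}.

Otherwise $\sigma$ changes sign at some $r_0\in(0,\infty)$. For $y\ge r_0^{-2}$ we have $h(y)\ge0$. For $y<r_0^{-2}$,
\[
\frac{h(y)}{(1-r_0^2y)^{s-1}}=\int_{\R^N}\left(\frac{(1-|x|^2y)_+}{1-r_0^2y}\right)^{s-1}\sigma(x)\,dx .
\]
The fraction under the integral is strictly increasing in $y$ if $|x|<r_0$, and nonincreasing if $|x|>r_0$. As $s>1$, the integral is strictly increasing in $y$. Hence there is $y_0\in[0,r_0^{-2}]$ such that $h<0$ on $(0,y_0)$, $h>0$ on $(y_0,r_0^{-2})$, and $h\ge0$ on $(y_0,\infty)$. Combining \eqref{g} and \eqref{dg} with the identity $y(1-r^2y_0)-y_0(1-r^2y)=y-y_0$, we find
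\[
-\frac{1-r^2y_0}{2(s-1)r}\,g'(r)-y_0\,g(r)=c_0\int_0^\infty(1-r^2y)_+^{s-2}(y-y_0)h(y)\,y^{\gamma/2-1}\,dy>0 .
\]
If $g(r)\ge0$, then $r^2y_0<1$, because otherwise the integrand in \eqref{g} would be negative on all of $(0,r^{-2})$. Thus $g'(r)<0$.

For the last assertion, suppose that $g(r_2)\ge\ell$ for some $r_2>r_1$. Then the maximum of $g$ over $[r_1,r_2]$ is attained at a point of $(r_1,r_2]$. At this point $g\ge0$ and $g'\ge0$, which contradicts \eqref{key}.
\end{proof}

\subsection{The case $\C>0$}
If $u$ is a solution with $\C>0$, then $\rho=(u-\C)_+^p$ is bounded, nontrivial and compactly supported. Since $2s>1$, it follows that $u\in C^1(\R^N)$. The next proof is the method of moving planes in integral form; compare \cite{CLO,DFHL}.

\begin{proposition}\label{prop:sym}
Let $\C>0$ and $p>0$. After a translation, any solution $u$ is radial, and $u'(r)<0$ for $r>0$.
\end{proposition}

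\begin{proof}
Place the barycenter of $\rho$ at the origin and fix a unit vector $e$. Let $H_\lambda=\{x\cdot e>\lambda\}$, and let $x^\lambda$ be the reflection of $x$ in $\partial H_\lambda$. The set
\[
S=\{\lambda\in\R:\ \rho(x^\lambda)\ge\rho(x)\text{ for all }x\in H_\lambda\}
\]
is closed and contains all large $\lambda$. Let $\lambda\in S$ be positive. Then $\rho$ is not symmetric about $\partial H_\lambda$, and therefore
\begin{align*}
u(x^\lambda)-u(x)&=c_{N,s}\int_{H_\lambda}\big(|x-y|^{-\gamma}-|x^\lambda-y|^{-\gamma}\big)\big(\rho(y^\lambda)-\rho(y)\big)\,dy>0&&\text{in }H_\lambda,\\
-\partial_eu(x)&=\gamma c_{N,s}\int_{H_\lambda}\frac{y\cdot e-\lambda}{|x-y|^{\gamma+2}}\big(\rho(y^\lambda)-\rho(y)\big)\,dy>0&&\text{on }\partial H_\lambda .
\end{align*}
As $u\in C^1$, the quotient $(u(x^\mu)-u(x))/(x\cdot e-\mu)$ extends to a continuous function of $(x,\mu)$. It is positive on $\overline{H_\mu}\cap\supp\rho$ for $\mu=\lambda$, and by compactness also for $\mu$ near $\lambda$. These $\mu$ belong to $S$. Thus $S\cap(0,\infty)$ is open, and so $[0,\infty)\subset S$. Using both $e$ and $-e$, we see that $\rho$ is symmetric about every hyperplane through the origin. Hence $u$ is radial, and $u'<0$ by Lemma \ref{lem:sign}.
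\end{proof}

\begin{proposition}\label{prop:poh}
If $\C>0$ and \eqref{main} has a solution, then $p<p_S$.
\end{proposition}

\begin{proof}
Let $v=u-\C$. We compute $-\int\rho\,x\cdot\nabla u$ in two ways: by parts, and by symmetrizing the double integral. This gives the Pohozaev identity
\[
\frac N{p+1}\int v_+^{p+1}=\frac\gamma2\int\rho u=\frac\gamma2\int v_+^{p+1}+\frac\gamma2\,\C\int\rho .
\]
Hence $N/(p+1)>\gamma/2$.
\end{proof}

Now let $0<p<p_S$, so that $m:=1+1/p>q:=2N/(N+2s)$. Define $\vartheta\in(0,1)$ by $1/q=1-\vartheta+\vartheta/m$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\int_{\R^N}\rho\,I\rho\le \mathcal H\,\|\rho\|_1^{2(1-\vartheta)}\|\rho\|_m^{2\vartheta},\qquad 0\le\rho\in L^1\cap L^m,
\end{equation}
where $\mathcal H$ denotes the best constant. The following variational argument is standard.

\begin{proposition}\label{prop:ex}
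Let $0<p<p_S$. Inequality \eqref{HLS} has a radially nonincreasing optimizer. For every such optimizer $\rho$, the function $I\rho$ is a ground state of \eqref{main} for some $a,\C>0$. Hence ground states exist for all $a,\C>0$.
\end{proposition}

\begin{proof}
By scaling and the Riesz rearrangement inequality, there is a radially nonincreasing optimizing sequence with $\|\rho_n\|_1=\|\rho_n\|_m=1$. It is dominated by $C\min\{r^{-N},r^{-N/m}\}\in L^q$. By Helly's theorem a subsequence converges a.e., hence in $L^q$. By Fatou's lemma the limit is an optimizer.

Let $\rho$ be any radially nonincreasing optimizer, scaled to have unit norms. Its Euler--Lagrange equation is
\[
\vartheta\mathcal H\rho^{m-1}=\big(I\rho-(1-\vartheta)\mathcal H\big)_+ .
\]
The function $I\rho$ is nonincreasing and belongs to $L^{q'}$. So it vanishes at infinity, and $\rho$ has compact support.

It remains to show that $I\rho$ is bounded. We have $\rho\le Cr^{-\tau}$ with $\tau=N/m$. If such a bound holds with $2s<\tau\le N/m$, then $I\rho\le Cr^{2s-\tau}$, and so $\rho\le Cr^{-p(\tau-2s)}$. The gain $\tau-p(\tau-2s)$ is affine in $\tau$. It is positive at $\tau=2s$, and also at $\tau=N/m$ because $p<p_S$. After finitely many steps we therefore reach $\rho\le Cr^{-2s}$. Then $I\rho\le C(1+|\log r|)$, so $\rho\in L^t$ for all finite $t$, and $I\rho$ is bounded.
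\end{proof}

\subsection{The case $\C=0$}
For $p>1$ we set $\alpha:=2s/(p-1)$.

\begin{proposition}\label{prop:exsuper}
If $p\ge p_S$, $\C=0$ and $b>0$, there is a ground state with $u(0)=b$.
\end{proposition}

\begin{proof}
By scaling we may take $b=1$. Fix $\eps\in(0,1)$. Let $Y\subset C([0,1])$ be the closed convex set of nonincreasing functions with $v(0)=1$ and $v(1)=0$. For $v\in Y$ put $g=I[(v^p+\eps)\one_{B_1}]$. These functions are bounded in $C^1$. By Lemmas \ref{lem:fact} and \ref{lem:sign} they are decreasing, with $g(0)-g(1)\ge c\eps$. So $v\mapsto(g-g(1))/(g(0)-g(1))$ is a continuous compact map of $Y$ into itself, and Schauder's theorem gives a fixed point. After a dilation, we obtain a radially decreasing $v_\eps$ and a constant $\C_\eps>0$ with
\[
v_\eps=I\rho_\eps-\C_\eps,\qquad\rho_\eps=(v_\eps)_+^p+\eps\one_{\{v_\eps>0\}},\qquad v_\eps(0)=1 .
\]
For each $r>0$ the function $\rho_\eps-\rho_\eps(r)\one_{B_r}$ is nonnegative, so its potential is nonincreasing. Hence
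\[
-v_\eps'(r)\ge-\rho_\eps(r)\,(I\one_{B_r})'(r)=c\,r^{2s-1}\rho_\eps(r).
\]
Where $v_\eps>0$, we use $\rho_\eps\ge v_\eps^p$ and integrate to get $v_\eps\le Cr^{-\alpha}$. Integrating instead over $(r/2,r)$ gives $r^{2s}\rho_\eps(r)\le Cv_\eps(r/2)$ there. Thus $\rho_\eps\le C(1+r)^{-2s-\alpha}$, uniformly in $\eps$.

By Helly's theorem and dominated convergence, along a sequence $\eps\to0$ we have $\rho_\eps\to\rho$ and $I\rho_\eps\to u:=I\rho$ pointwise. Moreover $\C_\eps\to\C_0:=u(0)-1\ge0$ and $\rho=(u-\C_0)_+^p$. So $u$ is a ground state with constant $\C_0$, and $\C_0=0$ by Proposition \ref{prop:poh}.
\end{proof}

\section{The subcritical case: proof of Theorem \ref{th:sub}}\label{sec:sub}

Differences of rescaled ground states, and radial solutions of the linearized equation, satisfy a problem of the form
\begin{equation}\label{lin}
w=I\sigma-\ell,\qquad\sigma=\mathcal Vw\ \text{ admissible},\qquad\mathcal V\ge0,
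\end{equation}
with a constant $\ell\ge0$. We assume neither regularity nor monotonicity of the radial function $\mathcal V$.

\begin{lemma}\label{lem:origin}
If $w$ satisfies \eqref{lin}, is of type $(+,-)$, and $w(0)=0$, then $\ell=0$ and $w\equiv0$.
\end{lemma}

\begin{proof}
The function $\sigma$ is of type $(+,-)$, and $I\sigma(0)=\ell$. Suppose that $\sigma$ is not a.e.\ zero. Then $w<0$ on $(0,\infty)$ by Lemma \ref{lem:sign}. So $\sigma\le0$ and $\ell=I\sigma(0)<0$, a contradiction. Hence $w\equiv-\ell$, and $\ell=0$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $J$ be an interval. For $t\in J$, let $(w_t,\sigma_t,\ell_t)$ satisfy \eqref{lin} with $\ell_t>0$. Assume that $t\mapsto w_t\in C^1([0,L])$ is continuous for every $L$, and that the supports of the $\sigma_t$ are bounded locally uniformly in $t$. If the property
\begin{equation}\label{P}
w_t(0)>0\quad\text{and}\quad w_t\text{ is of type }(+,-)
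\end{equation}
holds for one $t\in J$, then it holds for all $t\in J$.
\end{lemma}

\begin{proof}
Let $t\in J$ be a limit of parameters satisfying \eqref{P}. Then $w_t$ is of type $(+,-)$ and $w_t(0)\ge0$. Since $\ell_t>0$, Lemma \ref{lem:origin} excludes $w_t(0)=0$. So \eqref{P} defines a closed subset of $J$.

Now let $t$ satisfy \eqref{P}. Then $\sigma_t$ is of type $(+,-)$, and it is nontrivial because $I\sigma_t(0)>0$. As $w_t\to-\ell_t<0$ at infinity, $w_t$ has a first zero $r_*>0$. By Lemma \ref{lem:sign}, $w_t'(r_*)<0$ and $w_t<0$ on $(r_*,\infty)$. Choose $L>r_*$ such that $\supp\sigma_\tau\subset B_L$ for $\tau$ near $t$. By continuity in $C^1([0,L])$, for $\tau$ near $t$ the function $w_\tau$ is positive at $0$ and has exactly one zero in $[0,L]$. Thus $\sigma_\tau$ is nontrivial and of type $(+,-)$. By Lemma \ref{lem:sign}, $w_\tau$ is of type $(+,-)$ on all of $[0,\infty)$. So the subset is also open.
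\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Existence is Proposition \ref{prop:ex}. Assertion (i) follows from uniqueness and Proposition \ref{prop:sym}.

\smallskip
\noindent\emph{Step 1: uniqueness.}
Let $u_1,u_2$ be ground states, possibly equal, and let $v_i=u_i-\C$. By Lemmas \ref{lem:fact} and \ref{lem:sign}, $v_i$ and $v_i'$ are bounded and continuous, and $v_i'<0$ for $r>0$. Also $v_i(0)>0$ and $v_i\to-\C$ at infinity. Set
\[
\beta=\frac{p-1}{2s}>-\frac12,\qquad v_{1,\lambda}(r)=\lambda v_1(\lambda^\beta r).
\]
Then $v_{1,\lambda}=I[(v_{1,\lambda})_+^p]-\lambda\C$. Consequently
\[
w_\lambda:=v_{1,\lambda}-v_2=I\sigma_\lambda-(\lambda-1)\C,\qquad\sigma_\lambda:=(v_{1,\lambda})_+^p-(v_2)_+^p .
\]
Since $t\mapsto t_+^p$ is nondecreasing, this has the form \eqref{lin} for $\lambda\ge1$. The assumptions of Lemma \ref{lem:cont} hold on $J=(1,\infty)$.

Because $\beta>-1$, the functions
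\[
\lambda^{-1}w_\lambda(\lambda^{-\beta}r)=v_1(r)-\lambda^{-1}v_2(\lambda^{-\beta}r)
\]
converge to $v_1$ as $\lambda\to\infty$, uniformly on $[0,\infty)$ together with their first derivatives. The limit has one simple zero, and it is bounded away from $0$ outside any neighborhood of that zero. So \eqref{P} holds for large $\lambda$, and hence for all $\lambda>1$.

Letting $\lambda\downarrow1$, we find that $u_1-u_2$ is of type $(+,-)$ and that $u_1(0)\ge u_2(0)$. Exchanging $u_1$ and $u_2$ gives $u_1(0)=u_2(0)$. Lemma \ref{lem:origin} now yields $u_1\equiv u_2$.

\smallskip
\noindent\emph{Step 2: radial solutions of the linearized equation.}
Let $v=u-\C$, $B_R=\{v>0\}$ and $\rho=v_+^p$. Since $v'(R)<0$, the potential $V$ is admissible, also when $p<1$. In particular $IV$ is bounded. Moreover $\rho\in W^{1,1}(\R^N)$ with $\nabla\rho=V\nabla u$, so $\partial_ju=I[V\partial_ju]$.

Let $z=v+\beta\,x\cdot\nabla v$. From $x\cdot\nabla I\rho=I[x\cdot\nabla\rho]+2sI\rho$ and $p-2s\beta=1$ we get
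\[
z=I[Vz]-\C .
\]
Take $u_1=u_2=u$ in Step 1. Then $z=\lim_{\lambda\downarrow1}w_\lambda/(\lambda-1)$, so $z$ is of type $(+,-)$. Also $z(0)=v(0)>0$.

Let $\phi=I[V\phi]$ be bounded and radial. Then $\phi\in C^1$ by Lemma \ref{lem:fact}. Lemma \ref{lem:cont} applies to the family $z+t\phi$, $t\in\R$, with $\ell_t=\C$. Hence $z(0)+t\phi(0)>0$ for all $t$, which forces $\phi(0)=0$. Furthermore $\phi=\lim_{t\to+\infty}(z+t\phi)/t$ is of type $(+,-)$. By Lemma \ref{lem:origin}, $\phi\equiv0$.

\smallskip
\noindent\emph{Step 3: general solutions of the linearized equation.}
We use a Perron--Frobenius argument. Let $\phi=I[V\phi]$ be bounded. After subtracting a combination of the $\partial_ju$, we may assume that $\int V\phi\,\partial_ju=0$ for all $j$. Fix a unit vector $e$, let $H=\{x\cdot e>0\}$, and let $\bar x$ be the reflection of $x$ in $\partial H$. The odd functions $\psi(x)=\phi(x)-\phi(\bar x)$ and $\psi_0=-\partial_eu$ both solve
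\[
f(x)=\int_HG(x,y)V(y)f(y)\,dy,\qquad G(x,y)=c_{N,s}\big(|x-y|^{-\gamma}-|x-\bar y|^{-\gamma}\big).
\]
The kernel $G$ is symmetric and positive on $H\times H$, and $\psi_0>0$ in $H$. Multiply the inequality $|\psi(x)|\le\int_HG(x,y)V(y)|\psi(y)|\,dy$ by $V\psi_0$ and integrate over $H$. Both sides give $\int_HV\psi_0|\psi|$. So the inequality is an equality a.e.\ in $H\cap B_R$, and $\psi$ has a constant sign there. But $\int_HV\psi\psi_0=\int_{\R^N}V\phi\psi_0=0$. Hence $V\psi=0$, and then $\psi=0$.

As $e$ was arbitrary, $\phi$ is radial, and it vanishes by Step 2.
\end{proof}

\section{The pure power equation: proofs of Theorems \ref{th:super} and \ref{th:non}}\label{sec:super}

In this section $\C=0$, so the equation is $u=I[u^p]$. Recall that $\alpha=2s/(p-1)$.

\subsection{Uniqueness for $s\le2$}
The next inequality takes the place of the monotonicity formula.

\begin{lemma}\label{lem:mellin}
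Let $1<s<2$. Let $\sigma$ be radial and not a.e.\ zero, with $|\sigma|\le C(1+r)^{-2s-\delta}$ for some $\delta>0$. Then
\[
-\int_0^\infty\sigma(r)\,(I\sigma)'(r)\,dr>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{dg}, $-r(I\sigma)'(r)=\int_0^\infty K(r/t)\,t^{2s}\sigma(t)\,\frac{dt}t$, where
\[
K(x)=c\,x^2\int_0^1(1-x^2y)_+^{s-2}(1-y)^{s-1}y^{\gamma/2}\,dy\ge0 .
\]
Fubini's theorem gives, for $-1<\re\tau<\gamma/2$,
\[
\int_0^\infty K(x)\,x^{2\tau}\,\frac{dx}x=\frac c2\,B(\tau+1,s-1)\,B(\tfrac\gamma2-\tau,s).
\]
Since $s<2$, we may take $\tau=-s/2+i\xi$. So $x^{-s}K(x)\in L^1(dx/x)$, and its Mellin transform is a positive multiple of
\[
M(\xi)=\frac{\Gamma(1-\frac s2+i\xi)}{\Gamma(\frac s2+i\xi)}\cdot\frac{\Gamma(\frac{N-s}2-i\xi)}{\Gamma(\frac{N+s}2-i\xi)} .
\]
The real function $f=r^s\sigma$ belongs to $L^2(dr/r)$, and
\[
-\int_0^\infty\sigma\,(I\sigma)'\,dr=\int_0^\infty\!\!\int_0^\infty(r/t)^{-s}K(r/t)\,f(r)f(t)\,\frac{dr}r\frac{dt}t .
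\]
By Plancherel's theorem it suffices to show that $\re M>0$. Since $M(0)>0$ and $M(-\xi)=\overline{M(\xi)}$, we may fix $\xi>0$. For $x>0$ let
\[
A(x):=\im\frac{\Gamma'}{\Gamma}(x+i\xi)=\sum_{n=0}^\infty\frac\xi{(x+n)^2+\xi^2}.
\]
This function is positive and decreasing, and $\int_x^{x+1}A=\arctan(\xi/x)<\pi/2$. An argument of $M(\xi)$ is $J_2-J_1$, where
\[
J_1=\int_{1-s/2}^{s/2}A(x)\,dx,\qquad J_2=\int_{(N-s)/2}^{(N+s)/2}A(x)\,dx .
\]
The first interval has length $s-1<1$, so $0<J_1<\pi/2$. The second interval is the union of a right translate of the first and an interval of length one. So $0<J_2<J_1+\pi/2$. Therefore $|J_2-J_1|<\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:super}]
Existence is Proposition \ref{prop:exsuper}. Let $u_1,u_2$ be ground states with $u_1(0)=u_2(0)$. As in \cite{CGHMV}, restricting the Riesz integral to $B_r$ gives $u_i(r)\ge c\,r^{2s}u_i(r)^p$. Hence $u_i^p\le C(1+r)^{-2s-\alpha}$, and $u_i$ is $C^1$ with bounded gradient. The difference $w=u_1-u_2$ satisfies $w=I\sigma$, where
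\[
\sigma=\mathcal Vw,\qquad\mathcal V=p\int_0^1\big(tu_1+(1-t)u_2\big)^{p-1}dt>0,\qquad\mathcal V'\le0 .
\]
Since $w(0)=0$,
\[
-\int_0^\infty\sigma w'\,dr=\frac12\int_0^\infty\mathcal V'w^2\,dr\le0 .
\]
If $1<s<2$, Lemma \ref{lem:mellin} gives $\sigma=0$, and so $w=0$.

If $s=2$ we use the usual ODE comparison, compare \cite{GG}. The radial functions $w$ and $\tilde w=\Delta w$ are smooth and satisfy $\Delta\tilde w=\mathcal Vw$. If $\tilde w(0)=0$, then $w\equiv0$ by uniqueness for the initial value problem. Otherwise we may assume $\tilde w(0)>0$. Then both functions are increasing and $w\ge\tilde w(0)r^2/(2N)$, which is impossible because $w$ is bounded.
\end{proof}

\subsection{Nonuniqueness for large $s$}
Let $p>p_S$, so that $0<\alpha<\gamma$. For $0<\re\tau<\gamma$ we have the classical formula
\[
I[r^{-\tau-2s}]=\frac{r^{-\tau}}{\Lambda(\tau)},\qquad\Lambda(\tau)=4^s\,\frac{\Gamma(\frac\tau2+s)\,\Gamma(\frac{N-\tau}2)}{\Gamma(\frac\tau2)\,\Gamma(\frac{N-\tau}2-s)} .
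\]
Thus $u_*=\Lambda(\alpha)^{1/(p-1)}r^{-\alpha}$ satisfies $u_*=I[u_*^p]$. In terms of $U=u/u_*$, the equation becomes
\begin{equation}\label{EF}
U=T[U_+^p]\quad\text{on }(0,\infty),\qquad TU:=u_*^{-1}I[u_*^pU].
\end{equation}
By homogeneity, $TU(r)=\int_0^\infty U(rt)\,d\pi(t)$ for a probability measure $\pi$ with positive density. For $-\alpha<\re\mu<\gamma-\alpha$,
\begin{equation}\label{Theta}
p\,T[r^{-\mu}]=\Theta(\mu)\,r^{-\mu},\qquad\Theta(\mu):=\frac{p\,\Lambda(\alpha)}{\Lambda(\alpha+\mu)} .
\end{equation}
The scaling $u\mapsto\lambda^\alpha u(\lambda\,\cdot)$ corresponds to $U\mapsto U(\lambda\,\cdot)$.

\begin{proposition}\label{prop:crit}
Assume that there are $\kappa\in(0,\gamma-\alpha)$, $\mu_0\in\R$ and $\mu_1\in\mathbb C\setminus\R$ such that
\begin{equation}\label{roots}
\Theta(\mu_0)=\Theta(\mu_1)=1,\qquad\theta:=\Theta(\kappa)<1,\qquad\mu_0,\ \re\mu_1\in[\kappa/2,\kappa).
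\end{equation}
Then there are uncountably many ground states, no two of which are related by scaling.
\end{proposition}

\begin{proof}
\emph{Step 1: a criterion for boundedness at the origin.}
Fix $\delta\in(\alpha/p,\alpha)$. By \eqref{Theta}, $T[r^\delta]=c_\delta r^\delta$ with $c_\delta>0$. Put $\eta=\frac12\min\{1,1/c_\delta\}$. Let $U\not\equiv0$ be a bounded solution of \eqref{EF}, so that $U>0$. We claim that if $U^{p-1}\le\eta$ near $r=0$, then $u=u_*U$ is a ground state.

Indeed, $U^p\le\eta U+Cr^\delta$ on $(0,\infty)$, so $U\le\eta TU+Cc_\delta r^\delta$. Iterating gives $U\le\eta^n\|U\|_\infty+2Cc_\delta r^\delta$ for all $n$. Hence
\[
u^p\le C\min\{r^{-p(\alpha-\delta)},\,r^{-2s-\alpha}\},\qquad p(\alpha-\delta)<2s .
\]
So $I[u^p](0)$ is finite. By Lemma \ref{lem:fact}, $u=I[u^p]$ is nonincreasing, and therefore bounded. It vanishes at infinity because $U$ is bounded.

\smallskip
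\noindent\emph{Step 2: a monotone solution.}
In the variable $\log r$, this step is the classical construction of traveling fronts for convolution equations \cite{Diekmann}. For $B\ge1$ let
\[
\underline U=(1-r^{-\mu_0})_+,\qquad\overline U=1-Z,\qquad Z=(r^{-\mu_0}-Br^{-\kappa})_+ .
\]
The function $Z$ vanishes for $r\le1$. So $0\le\underline U\le\overline U\le1$ and $Z^2\le r^{-\kappa}$. By convexity $\underline U^p\ge1-pr^{-\mu_0}$, and \eqref{Theta} gives $T[\underline U^p]\ge\underline U$. With a constant $C_p$ depending only on $p$,
\[
\overline U^p\le1-pZ+pC_pZ^2\le1-pr^{-\mu_0}+p(B+C_p)r^{-\kappa}.
\]
Choose $B$ so that $\theta(B+C_p)\le B$. Then $T[\overline U^p]\le\min\{1,1-r^{-\mu_0}+Br^{-\kappa}\}=\overline U$.

The iterates of $\underline U$ under $U\mapsto T[U^p]$ thus form an increasing sequence of nondecreasing functions below $\overline U$. Their limit $U_0$ is a nondecreasing solution of \eqref{EF} with $\underline U\le U_0\le\overline U$. Letting $r\to0$ in \eqref{EF} gives $U_0(0+)=U_0(0+)^p$. Since $Z\not\equiv0$ we have $U_0(0+)<1$, and so $U_0(0+)=0$.

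\smallskip
\noindent\emph{Step 3: adding an oscillating tail.}
Choose $r_0>0$ such that $pU_0^{p-1}\le\theta$ on $(0,r_0]$. Set $D=pr_0^{-\kappa}/\theta$ and $\omega=\min\{D,r^{-\kappa}\}$. Then $pU_0^{p-1}\omega\le\min\{\theta D,\,pr^{-\kappa}\}$. By \eqref{Theta},
\begin{equation}\label{weight}
T[pU_0^{p-1}\omega]\le\theta\omega,\qquad T\omega\le\omega .
\end{equation}
Let $X$ be the Banach space of real Borel functions on $(0,\infty)$ with finite norm $\|\phi\|=\sup|\phi|/\omega$. Put $\zeta_0=\re r^{-\mu_1}$ and $\zeta=\zeta_0\one_{\{r\ge1\}}$. For $\eps\in[0,1]$ define
\[
\Phi_\eps(\phi)=T\big[(U_0+\eps\zeta+\phi)_+^p\big]-U_0-\eps\zeta .
\]

Let $E=(U_0+\eps\zeta)_+^p-U_0^p$. Then $|E|+\eps|\zeta|\le C\eps$, and
\[
|E-p\eps\zeta_0|+\eps|\zeta-\zeta_0|\le C\eps\,r^{-\kappa}\qquad\text{on }(0,\infty).
\]
For large $r$, the last bound follows from the mean value theorem, since $|U_0-1|$ and $|\zeta|$ are at most $r^{-\kappa/2}$. For bounded $r$, it follows from $0<\re\mu_1<\kappa$. As $pT\zeta_0=\zeta_0$, we have
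\[
\Phi_\eps(0)=TE-\eps\zeta=T[E-p\eps\zeta_0]+\eps(\zeta_0-\zeta).
\]
The first expression is bounded by $C\eps$ and the second by $C\eps r^{-\kappa}$. Thus $\|\Phi_\eps(0)\|\le C\eps$.

The function $t\mapsto pt_+^{p-1}$ is uniformly continuous on bounded sets. So there is $\eps_1>0$ such that, whenever $\eps,\|\phi\|,\|\tilde\phi\|\le\eps_1$,
\[
|\Phi_\eps(\phi)-\Phi_\eps(\tilde\phi)|\le T\Big[\Big(pU_0^{p-1}+\frac{1-\theta}2\Big)|\phi-\tilde\phi|\Big]\le\frac{1+\theta}2\,\|\phi-\tilde\phi\|\,\omega ,
\]
where we used \eqref{weight}. For small $\eps$, the contraction principle gives a fixed point $\phi_\eps$ with $\|\phi_\eps\|\le C\eps$. Then $U_\eps=U_0+\eps\zeta+\phi_\eps$ is a bounded solution of \eqref{EF}, and
\begin{equation}\label{tail}
U_\eps(r)=1-r^{-\mu_0}+\eps\re r^{-\mu_1}+O(r^{-\kappa})\qquad\text{as }r\to\infty .
\end{equation}
Also $\limsup_{r\to0}U_\eps\le C\eps$. By Step 1, $u_*U_\eps$ is a ground state for all small $\eps$.

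Finally, suppose that $U_\eps(\lambda r)\equiv U_{\eps'}(r)$. By \eqref{tail},
\[
(1-\lambda^{-\mu_0})r^{-\mu_0}+\re\big[(\eps\lambda^{-\mu_1}-\eps')r^{-\mu_1}\big]=O(r^{-\kappa})\qquad\text{as }r\to\infty.
\]
The exponents $\mu_0,\mu_1,\bar\mu_1$ are distinct and have real parts less than $\kappa$. So both coefficients vanish, that is, $\lambda=1$ and $\eps=\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}]
Every ground state can be rescaled to have central value $b$. It is therefore enough to verify \eqref{roots} for all large $s$ and all $N\ge2\nu s$. Suppose that it fails along a sequence $(s_j,N_j)$ with $s_j\to\infty$ and $N_j\ge2\nu s_j$. We drop the index $j$ and put $d=s/(p-1)$. Then
\[
\Theta(2z)=p\,\frac{\Gamma(d+z)}{\Gamma(d)}\cdot\frac{\Gamma(pd)}{\Gamma(pd+z)}\cdot\frac{\Gamma(\frac N2-d)}{\Gamma(\frac N2-d-z)}\cdot\frac{\Gamma(\frac N2-pd-z)}{\Gamma(\frac N2-pd)} .
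\]
We have $\frac N{2d}\ge\nu(p-1)>p+1$. So the numbers $d$, $pd$, $\frac N2-d$ and $\frac N2-pd=\frac{\gamma-\alpha}2$ all tend to infinity. For the same reason, along a subsequence,
\[
p\,\frac{\frac N2-pd}{\frac N2-d}\longrightarrow Q\in(1,p].
\]
As $x\to+\infty$, $x^{-z}\Gamma(x+z)/\Gamma(x)\to1$ locally uniformly in $z\in\mathbb C$. Hence
\[
\Theta(\mu)\longrightarrow p\,Q^{-\mu/2}\qquad\text{locally uniformly in }\mathbb C .
\]
The limit equals $1$ at $\mu_*=2\log p/\log Q>0$ and at $\mu_*+4\pi i/\log Q$. The intermediate value theorem gives real roots $\mu_0\to\mu_*$ of $\Theta=1$. Hurwitz's theorem gives roots $\mu_1\to\mu_*+4\pi i/\log Q$. With $\kappa=3\mu_*/2$ we have $\Theta(\kappa)\to p^{-1/2}<1$ and $\mu_*\in(\kappa/2,\kappa)$. So \eqref{roots} holds for large $j$, a contradiction.
\end{proof}

\section{Applications to steady states of aggregation-diffusion equations}\label{sec:steady}

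In this section $N\ge2$, $2-N<k<2$ and $m>1$. We set
\[
s=\frac{N+k}2>1,\qquad p=\frac1{m-1},\qquad\beta=\frac{p-1}{2s},\qquad m_c=1-\frac kN .
\]

\begin{definition}\label{def:steady}
A \emph{compactly supported radial steady state} of \eqref{KS} is a bounded, compactly supported, radially nonincreasing function $\rho\ge0$ of positive mass such that, for some $\mathcal K\in\R$,
\begin{equation}\label{steady}
\frac m{m-1}\,\rho^{m-1}=v_+,\qquad v:=\mathcal K-\chi\,W_k*\rho .
\end{equation}
\end{definition}

Below we simply say \emph{steady state}. If $\rho$ is a steady state, then so is $\rho_\lambda=\lambda^p\rho(\lambda^\beta\cdot)$ for $\lambda>0$, with $v$ replaced by $v_\lambda=\lambda v(\lambda^\beta\cdot)$. The masses are related by
\begin{equation}\label{mass}
\int\rho_\lambda=\lambda^{\frac{Np(m-m_c)}{2s}}\int\rho .
\end{equation}

\begin{theorem}\label{th:steady}
Let $N\ge2$, $2-N<k<2$ and $m>1$.
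\begin{enumerate}
\item[(i)] Let $k<0$. Steady states exist if and only if $m>\frac{2N}{2N+k}$. In this range, if $m\ne m_c$, there is exactly one of each mass $M>0$. If $m=m_c$, they all have the same mass and are mass-preserving dilations of each other.
\item[(ii)] Let $k\ge0$. There is at most one steady state of each mass $M>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $-W_k*\rho$ is a positive multiple of $I\rho$, and compactness of the support forces $\mathcal K<0$. So $\rho\mapsto I\rho$ is a bijection from the steady states onto the ground states of \eqref{main}, with a fixed $a=a(N,k,m,\chi)$ and arbitrary $\C>0$. The condition $p<p_S$ means $m>2N/(2N+k)$. By Proposition \ref{prop:poh} there are no steady states outside this range. Inside it, Theorem \ref{th:sub} shows that they form a single family $\{\rho_\lambda\}_{\lambda>0}$. We conclude by \eqref{mass}.

(ii) We replace Lemma \ref{lem:sign} by an observation that underlies the mass comparison principle of \cite{KY}. Let $\sigma$ be bounded, admissible, nontrivial and of type $(+,-)$, with $\int\sigma\ge0$. We claim that
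\begin{equation}\label{flux}
(W_k*\sigma)'(r)>0\qquad\text{for all }r>0 .
\end{equation}
Indeed, $\Delta W_k=(N+k-2)|x|^{k-2}$ is locally integrable, positive and strictly decreasing. So $F:=\one_{B_r}*\Delta W_k$ is positive and strictly decreasing. Let $r_0<\infty$ be such that $\sigma\ge0$ inside $B_{r_0}$ and $\sigma\le0$ outside. By the divergence theorem,
\[
|\partial B_r|\,(W_k*\sigma)'(r)=\int\sigma F=\int\sigma\,\big(F-F(r_0)\big)+F(r_0)\int\sigma>0 .
\]

Let $\rho_1,\rho_2$ be steady states of equal mass, with supports $\overline{B_{R_1}},\overline{B_{R_2}}$. The corresponding functions $v_1,v_2$ in \eqref{steady} are $C^1$, and $v_i'<0$ for $r>0$ by \eqref{flux}. Put $\sigma_\lambda=\rho_{1,\lambda}-\rho_2$ and $w_\lambda=v_{1,\lambda}-v_2$. Then $\sigma_\lambda$ is $w_\lambda$ times a nonnegative function, and $w_\lambda+\chi W_k*\sigma_\lambda$ is constant. Since $m>1\ge m_c$, \eqref{mass} gives $\int\sigma_\lambda>0$ for $\lambda>1$. Let $S$ be the set of $\lambda>1$ for which $\sigma_\lambda$ is of type $(+,-)$. It is closed in $(1,\infty)$.

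The set $S$ contains all large $\lambda$. If $p<1$, then $\beta<0$, so $v_{1,\lambda}>v_2$ on $B_{R_2}$ for large $\lambda$, and $\sigma_\lambda\ge0$. If $p\ge1$, then $\lambda^{-1}w_\lambda(\lambda^{-\beta}\cdot)\to v_1$ in $C^1([0,R_1])$. So for large $\lambda$, $\sigma_\lambda$ is of type $(+,-)$ on the support of $\rho_{1,\lambda}$, and it is nonpositive outside.

The set $S$ is also open. If $\lambda\in S$, then $w_\lambda'<0$ on $(0,\infty)$ by \eqref{flux}, and $w_\lambda(0)>0$ because $\int\sigma_\lambda>0$. Fix $L$ such that $\supp\sigma_\mu\subset B_L$ for $\mu$ near $\lambda$, and $\delta>0$ such that $w_\lambda>0$ on $[0,\delta]$. For $\mu$ near $\lambda$, the function $w_\mu$ is positive on $[0,\delta]$ and decreasing on $[\delta,L]$. So $\mu\in S$.

Thus $S=(1,\infty)$, and $\rho_1-\rho_2$ is of type $(+,-)$. By symmetry, so is $\rho_2-\rho_1$. Hence $\rho_1-\rho_2$ does not change sign. Its integral is zero, so $\rho_1=\rho_2$.
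\end{proof}

Theorem \ref{th:sub} also identifies the equality cases in \eqref{HLS}. For $m=m_c$, this is the inequality that determines the critical mass of \eqref{KS}.

\begin{corollary}
Let $1<s<N/2$ and $2N/(N+2s)<m<\infty$. The optimizer of \eqref{HLS} is unique up to translations, dilations and multiplication by positive constants.
\end{corollary}

\begin{proof}
By the strict rearrangement inequality \cite[Theorem 3.9]{LL}, every optimizer $\rho$ is radially nonincreasing after a translation. By Proposition \ref{prop:ex}, $I\rho$ is a ground state for some $a,\C>0$. A dilation and a multiplication reduce to $a=\C=1$, and Theorem \ref{th:sub} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Ahrend and E. Lenzmann, \emph{Uniqueness for the nonlocal Liouville equation in $\R$}, arXiv:2203.15843.

\bibitem{ADDMW} W. Ao, J. D\'avila, M. del Pino, M. Musso and J. Wei, \emph{Travelling and rotating solutions to the generalized inviscid surface quasi-geostrophic equation}, Trans. Amer. Math. Soc. 374 (2021), 6665--6689.

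\bibitem{CS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 23--53.

\bibitem{CCH} V. Calvez, J. A. Carrillo and F. Hoffmann, \emph{Uniqueness of stationary states for singular Keller--Segel type models}, Nonlinear Anal. 205 (2021), 112222; arXiv:1905.07788.

\bibitem{CHMV} J. A. Carrillo, F. Hoffmann, E. Mainini and B. Volzone, \emph{Ground states in the diffusion-dominated regime}, Calc. Var. Partial Differential Equations 57 (2018), 127.

\bibitem{CGHMV} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini and B. Volzone, \emph{Uniqueness of entire ground states for the fractional plasma problem}, Calc. Var. Partial Differential Equations 59 (2020), 195; arXiv:2003.01093.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

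\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, \emph{Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations}, Comm. Pure Appl. Math. 75 (2022), 3--59.

\bibitem{Diekmann} O. Diekmann, \emph{Thresholds and travelling waves for the geographical spread of infection}, J. Math. Biol. 6 (1978), 109--130.

\bibitem{DFHL} Z. Du, Z. Feng, J. Hu and Y. Li, \emph{Classification of solutions to equations involving higher-order fractional Laplacian}, arXiv:2202.01409.

\bibitem{FW} M. Flucher and J. Wei, \emph{Asymptotic shape and location of small cores in elliptic free-boundary problems}, Math. Z. 228 (1998), 683--703.

\bibitem{FLS} R. L. Frank, E. Lenzmann and L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{GG} F. Gazzola and H.-C. Grunau, \emph{Radial entire solutions for supercritical biharmonic equations}, Math. Ann. 334 (2006), 905--936.

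\bibitem{Karlin} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, 1968.

\bibitem{KY} I. Kim and Y. Yao, \emph{The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal. 44 (2012), 568--602.

\bibitem{Kozlov} V. A. Kozlov, \emph{On Kneser solutions of higher order nonlinear ordinary differential equations}, Ark. Mat. 37 (1999), 305--322.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lu} H. Lu, \emph{Uniqueness of extremizers and convergence of the Euler--Lagrange iteration for the critical Hardy--Littlewood--Sobolev inequality}, arXiv:2611.08222.

\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

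\end{thebibliography}

\end{document}
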